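\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cov}{\mathop{\mathrm{cov}}}

\begin{document}

\title{Ising spins on a network constrained to even or odd parity on every cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study interacting Ising spins on the links of a network when the parity of
the number of negative spins is prescribed on every cycle. Gastner showed that
on a ring this constraint leaves the thermodynamic limit unchanged, and asked
what happens on other networks. We determine when the limit is unchanged for
ferromagnetic interactions in a nonzero field, on every locally convergent
sequence of bounded-degree networks. There are two sharp thresholds. Below the
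first, every choice of parities has the unconstrained limit. Between the two,
almost every choice does, but the balanced signed graphs do not. Above the
second, almost no choice does. On tree-like $d$-regular networks the thresholds
are $(d-1)\rho=1$ and $(d-1)\rho^2=1$, where $\rho$ is the eigenvalue ratio that
governs the finite-size corrections on the ring, evaluated at renormalized
couplings. For these networks we also settle the case of zero field.
\end{abstract}

\section{Introduction}

The Ising model has long been the standard testing ground for the question of
which constraints on a system survive in its thermodynamic limit~\cite{FV}. When
the spins sit on the links of a network, they can describe agreement between
individuals~\cite{Gastner}, friendship and enmity~\cite{Harary} or errors in a
code~\cite{CF}. We consider the Hamiltonian
\begin{equation}
E(\sigma)=-J\sum_{e\sim f}\sigma_e\sigma_f-H\sum_{e}\sigma_e ,
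\label{ham}
\end{equation}
where $\sigma_e=\pm1$ and the first sum runs over pairs of links that share a
node. We write $x=\beta H$ and $y=\beta J$, with $\beta$ the inverse temperature.

On a ring, Eq.~\ref{ham} is the Ising chain. Gastner~\cite{Gastner} solved this
chain with an even or odd number of positive spins and found that both versions
approach the unconstrained limit, although slowly. He proposed imposing a parity
on every cycle of a lattice or complex network, and left open how the limit
would change. That is the problem of this article.

For $J=0$ the constrained model is an Ising model on the nodes with signed bonds,
a known correspondence~\cite{Heider}, and this case provides benchmarks. The
Curie point is known on trees~\cite{Lyons} and tree-like graphs~\cite{DM,DMS}.
The spin glass point of random graphs is given by the Kesten--Stigum
condition~\cite{GT,CO,EKPS}. Montanari and Ren~\cite{MR} recently treated
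deterministic signed graphs under a spectral condition, which gives a sufficient
bound on the coupling. Our subject is the interacting model, for which, to our
knowledge, neither threshold was known. We assume neither randomness nor
expansion of the network.

In Sec.~\ref{motivation} we map the constraints to node spins, and in
Sec.~\ref{result} we state the result. Section~\ref{tools} collects properties of
the unconstrained model. We prove equivalence below the two thresholds in
Sec.~\ref{all} and \ref{almost}, and its breakdown above them in
Sec.~\ref{balanced} and \ref{typical}. Regular networks are solved in
Sec.~\ref{regular} and \ref{zero}. Section~\ref{discussion} shows that
ferromagnetic interactions are essential.

One point needs stating at the outset. The number of constraints is generally
proportional to the size of the network, so they always cost entropy. We ask
whether they do anything beyond that.

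\section{Motivation: opinions and balanced signed graphs}
\label{motivation}

Take a connected network with $N$ nodes, link set $\cE$ and degrees at most
$\Delta$. If each node holds an opinion $\omega_v=\pm1$, the link spins
$\sigma_{uv}=\omega_u\omega_v$ are negative an even number of times on every
cycle. Such configurations are called balanced~\cite{Harary}.

More generally, the \emph{sector} of $s\in\{\pm1\}^{\cE}$ consists of the
configurations with the same parity as $s$ on every cycle. These are the
configurations $\sigma_{uv}=s_{uv}\omega_u\omega_v$. There are $2^c$ sectors of
equal size, where $c=|\cE|-N+1$. The balanced sector is $s=+$. On a ring, $c=1$
and the two sectors are Gastner's even and odd model. Within a sector,
\begin{equation}
-\beta E=x\sum_{uv}s_{uv}\,\omega_u\omega_v
+y\sum_{u-z-v}s_{uz}s_{zv}\,\omega_u\omega_v ,
\label{node}
\end{equation}
where the second sum runs over paths of length two.

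Wherever the network is a tree, the signs $s$ can be absorbed into the $\omega_v$.
In particular, the unconstrained model on a finite tree can be written as
$\sigma_{uv}=\tau_u\tau_v$. For $x,y\ge0$ the node spins $\tau$ form a ferromagnet
with pair interactions and no field.

\section{Partition functions and thresholds}
\label{result}

Let $Z$ and $\av{\cdot}$ refer to the unconstrained model, and $Z_s$ and
$\av{\cdot}_s$ to a sector. The ratio
\begin{equation}
L_s=2^cZ_s/Z
\end{equation}
has mean $1$ over the sectors. The constraints cost only their entropy $c\ln2$ if
$\ln L_s=o(N)$. On the ring~\cite{Gastner},
$L_s=1\pm(\lambda_3^N+\lambda_4^N)/(\lambda_1^N+\lambda_2^N)$ with
\begin{equation}
\lambda_{1,2}=e^y\Big(\cosh x\pm\sqrt{\sinh^2x+e^{-4y}}\Big),\qquad
\lambda_{3,4}=e^y\Big({-\sinh x}\pm\sqrt{\cosh^2x-e^{-4y}}\Big).
\label{eig}
\end{equation}

Flipping one link changes $\beta E$ by at most $D=2|x|+4\Delta|y|$. Any two
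sectors are related by flipping links outside a spanning tree, so
$|\ln L_s|\le Dc$. Networks with $c=o(N)$, like the ring, thus have the
unconstrained free energy for all $J$ and $H$. We will also use that
$N^{-1}\ln L_s$ is Lipschitz continuous in $x$ and $y$, uniformly in $s$ and $N$.

Until Sec.~\ref{zero} we take $y\ge0$ and $x>0$. The case $x<0$ follows by
reversing all spins. The role of the balanced sector then passes to the sector
with an even number of \emph{positive} spins on every cycle.

We let $N\to\infty$ along networks that converge locally~\cite{BS}. This means
that, for each $R$, the ball of radius $R$ about a uniformly chosen node converges
in distribution to the ball about the root $o$ of a random infinite graph $T$.
Every sequence with bounded degrees has such a subsequence.

Suppose $T$ is almost surely a tree. Write $\sigma_A=\prod_{e\in A}\sigma_e$, let
$[u,v]$ be the path from $u$ to $v$, and let $|v|$ be the distance from the root.
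The unconstrained model on $T$, defined as the limit over finite balls, has the
path correlations
\begin{equation}
w(u,v)=\av{\sigma_{[u,v]}}=\av{\tau_u\tau_v}.
\end{equation}
For $j=1,2$ we define weighted versions of Lyons' branching number~\cite{Lyons},
\begin{equation}
\kappa_j=\operatorname*{ess\,sup}_{(T,o)}\ \sup\Big\{\gamma>0:\
\inf_S\sum_{v\in\partial S}w(o,v)^j\gamma^{-|v|}>0\Big\}.
\label{kappa}
\end{equation}
Here $S$ ranges over finite subtrees containing $o$, and $\partial S$ is the set
of nodes outside $S$ adjacent to it. If $T$ has a cycle with positive
probability, we set $\kappa_1=\kappa_2=\infty$. Clearly $\kappa_2\le\kappa_1$.

A \emph{local average} is an observable $\Phi=N^{-1}\sum_vf_v(\sigma)$, where
$f_v$ depends on the links within distance $r$ of $v$. The range $r$ and a bound
on $|f_v|$ must be independent of $N$. The magnetization, internal energy and
correlation functions are examples. Below, $a$ and $C$ denote positive constants
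independent of $N$, and $N$ is large.

\begin{theorem}
Let $x>0$ and $y\ge0$.
\begin{enumerate}
\item[(i)] If $\kappa_1\le1$, then $\max_s|\ln L_s|=o(N)$. If $\kappa_1<1$, then
also $\max_s|\av{\Phi}_s-\av{\Phi}|\to0$ for every local average.
\item[(ii)] If $\kappa_1>1$, the balanced sector has $\ln L_+\ge aN$.
\item[(iii)] If $\kappa_2\le1$, then for every $\eta>0$ and every local average,
all but a fraction $e^{-aN}$ of the sectors satisfy $|\ln L_s|\le\eta N$ and
$|\av{\Phi}_s-\av{\Phi}|\le\eta$.
\item[(iv)] If $\kappa_2>1$, there is a local average such that all but a fraction
$e^{-aN}$ of the sectors satisfy $\ln L_s\le-aN$ and
$\av{\Phi}_s\le\av{\Phi}-a$.
\end{enumerate}
\end{theorem}

\section{Correlations in the unconstrained model}
\label{tools}

We use the following inequalities~\cite{FV,GHS}.
\begin{itemize}
\item GKS: if all couplings, including multi-spin ones, are nonnegative, then
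$\av{\sigma_A}$ is nonnegative and increases with each coupling, and
$\av{\sigma_A\sigma_{A'}}\ge\av{\sigma_A}\av{\sigma_{A'}}$. A constraint
$\sigma_A=1$ counts as an infinite coupling.
\item FKG: for ferromagnetic pair interactions, the measure increases
stochastically with the fields and boundary spins.
\item GHS: if the fields are also nonnegative, a mean spin is concave under any
increase of the fields.
\item Ding, Song and Sun~\cite[Cor.~1.3]{DSS}: for ferromagnetic pair
interactions, the covariance of two spins in arbitrary fields, infinite ones
included, is at most their correlation in zero field.
\end{itemize}
We also use the random-cluster measure $\phi$ of the spins $\tau$ on a finite
tree, for which $\av{\tau_u\tau_v}=\phi(u\leftrightarrow v)$~\cite{Grimmett}.

\paragraph{Locality.}
GHS gives $\sum_f\cov(\sigma_e,\sigma_f)=\partial_x\av{\sigma_e}\le1/x$. Following
the idea of Ref.~\cite{DM}, let $m_k$ be the mean of $\sigma_e$ when all links
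farther than $k$ from $e$ are frozen to $+1$. The frozen links exert a field of at
most $2\Delta y$ on the links at distance $k$. By GKS and GHS, $m_k-\av{\sigma_e}$
is at most $2\Delta y$ times the sum of $\cov(\sigma_e,\sigma_f)$ over those
links. Since $m_k$ decreases with $k$, summing over $k\le R$ gives
\begin{equation}
0\le m_R-\av{\sigma_e}\le 2\Delta y/(xR).
\label{local}
\end{equation}
By FKG and a monotone coupling, freezing all links beyond distance $R$ changes the
law of the spins within a fixed distance $r$ by $O(1/R)$ in total variation.
Local expectations in the finite network are therefore approximated by those on
$T$ wherever large balls coincide.

\paragraph{Concentration.}
For every local average and every $\eta>0$,
\begin{equation}
\Pr\big(|\Phi-\av{\Phi}|>\eta\big)\le e^{-aN}.
\label{conc}
\end{equation}
To see this, suppose first that the $f_v$ are increasing. Split the nodes into a
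bounded number of classes within which the balls of radius $R$ do not interact.
Given the spins outside the balls of one class, its $f_v$ are independent. By FKG
and locality, their means are at most $\av{f_v}+O(1/R)$. Hoeffding's inequality
then bounds the upper tail.

For general $f_v$, let $M=\sum_e\sigma_e$. If $C$ is large, $\Phi+CM/N$ is an
average of increasing local functions. The lower tail of $M$ is exponentially
small, because $\mathrm{var}(M)\le|\cE|/x$ for all $x>0$ implies
$\ln\av{e^{-t(M-\av{M})}}\le t^2|\cE|/x$ for $0\le t\le x/2$. This bounds the
upper tail of $\Phi$, and likewise that of $-\Phi$.

\paragraph{Path correlations.}
GKS gives $\av{\sigma_e}\ge\tanh x$ and hence
\begin{equation}
\av{\sigma_A\sigma_{A'}}\le(\coth x)^{|A'|}\av{\sigma_A}.
\label{shift}
\end{equation}
Expanding $\prod_{e\in W}(1+\sigma_e)$, we find for any link set $W$ that
\begin{equation}
\av{\sigma_A}\le\av{\sigma_A\mid\sigma_e=1\text{ for all }e\in W}
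\le(1+\coth x)^{|W|}\av{\sigma_A}.
\label{freeze}
\end{equation}
On a tree, freezing all links at a node $z$ makes the branches at $z$ independent.
By Eq.~\ref{freeze}, correlations therefore factorize at $z$ up to a constant. In
the other direction, GKS gives $w(u,v)\ge w(u,z)w(z,v)$.

\paragraph{Strict monotonicity.}
For each $t\in(0,1)$ there is a $\delta>0$, uniform for bounded $x$ and $y$, with
\begin{equation}
\kappa_j(tx,ty)\le(1-\delta)\,\kappa_j(x,y).
\label{strict}
\end{equation}
Given the other bonds, a random-cluster bond with coupling $K$ is open with
probability $1-e^{-2K}$ or $\tanh K$. Replacing $K$ by $tK$ multiplies both
numbers by at most $1-\eta$, for some $\eta>0$. By Holley's
criterion~\cite{Grimmett}, the measure at $(tx,ty)$ is dominated by the measure at
$(x,y)$ with each bond then deleted independently with probability $\eta$.

Each link is straddled by fewer than $2\Delta$ bonds, and alternate links of a
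path are straddled by disjoint sets of bonds. A connection over distance $k$ thus
survives the deletion with probability at most
$(1-\eta^{2\Delta})^{\lfloor k/2\rfloor}$. This proves Eq.~\ref{strict}.

\section{Equivalence of all sectors}
\label{all}

Let $\kappa_1<1$ and $\eta>0$. If $R$ is large, all but a small fraction of the
nodes $o$ have a ball of radius $R+3$ that coincides with a ball in a limit tree
containing a subtree $S$ of depth at most $R$ with
\begin{equation}
\sum_{v\in\partial S}w(o,v)<\eta .
\label{cut}
\end{equation}
For small $\eta$, the set $S$ contains the ball of any given radius $r$, because
$w(o,v)\ge\tanh^{|v|}x$.

Fix a sector, absorb its signs in the ball, and condition on the $\omega_v$
outside $S$. By Eq.~\ref{node}, what remains is the ferromagnet $\tau$ on $S$ with
extra fields. These act on the nodes $z$ within distance two of $\partial S$, and
their magnitude is at most $K=\Delta x+\Delta^2y$.

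By FKG, this measure and the one without fields both lie between the measures with
fields $-K$ and $+K$ on those nodes. Their total variation distance on the ball of
radius $r$ is therefore at most
\begin{equation}
\sum_{|v|\le r}\av{\tau_v}_{+K}\le K\sum_{|v|\le r}\sum_zw(v,z)\le C\eta .
\label{tv}
\end{equation}
The first inequality uses GHS and GKS, and the second uses Eq.~\ref{shift} and
\ref{cut}.

The measure without fields does not depend on the sector, and the unconstrained
model is a mixture of sectors. Hence $\max_s|\av{\Phi}_s-\av{\Phi}|\to0$.

By Eq.~\ref{strict}, the same holds at $(tx,ty)$ for $0<t\le1$. The derivative of
$N^{-1}\ln L_s(tx,ty)$ with respect to $t$ is the difference between the two means
of a local average, and $L_s=1$ at $t=0$. Dominated convergence gives
$\max_s|\ln L_s|=o(N)$. If $\kappa_1=1$, we apply this at $t<1$ and let $t\to1$,
using Eq.~\ref{strict} and Lipschitz continuity. This proves~(i).

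\section{Equivalence of almost all sectors}
\label{almost}

Draw $\sigma$ from any distribution $\nu$, draw $\omega$ uniformly and
independently, and set $s_{uv}=\sigma_{uv}\omega_u\omega_v$. Then $s$ is uniform on
the sector of $\sigma$. With $\cH$ denoting Shannon entropy, the entropy deficit of
the sector is
\begin{equation}
\mathcal{D}(\nu)=c\ln2-\cH(\text{sector})=|\cE|\ln2-\cH(s).
\label{deficit}
\end{equation}
In this section $\nu$ is the unconstrained model, so that $\mathcal{D}$ is the mean
of $\ln L_s$ under the sector probabilities $2^{-c}L_s$. We want to show that
$\mathcal{D}=o(N)$ when $\kappa_2<1$.

A sign with mean $m$ has entropy at least $\ln2-|m|$. By the chain rule,
$\mathcal{D}\le\sum_e\Ex|m_e|$, where $m_e$ is the conditional mean of $s_e$ given
all other $s_f$ and any further information that we choose to reveal.

Let $e=uv$. As in Sec.~\ref{all}, for all but a small fraction of the links there
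is a subtree $S\ni u,v$ in a tree-like ball with
$\sum_{z\in\partial S}w(u,z)^2<\eta$. We reveal $\omega$ outside $S$ and absorb the
known signs $s_f$ in the ball. Let $\xi$ and $\zeta$ be the revealed spins within
distance two of $S$, on the side of $u$ and of $v$ respectively. Let
$Z_S(\xi,\zeta)$ be the partition function of the ferromagnet on $S$ with this
boundary condition.

Reversing $s_e$ is the same as reversing all node spins on the side of $v$. Hence
\begin{equation}
|m_e|=\frac{|Z_S(\xi,\zeta)-Z_S(\xi,-\zeta)|}{Z_S(\xi,\zeta)+Z_S(\xi,-\zeta)} .
\end{equation}
This expression is unchanged by reversing $\xi$ or $\zeta$, so it is a local
function of $\sigma$. By locality, we may compute its mean on a large finite ball
of the limit tree, where $(\xi,\zeta)$ are values of $\tau$.

There the probability $P(\xi,\zeta)$ equals $Z_S(\xi,\zeta)$ times a factor that is
even in $\zeta$. Moreover, $\xi$ and $\zeta$ are independent given
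$(\tau_u,\tau_v)$. Using the symmetry $\tau\to-\tau$, we obtain
\begin{align}
\Ex|m_e|&=\tfrac12\sum_{\xi,\zeta}|P(\xi,\zeta)-P(\xi,-\zeta)|
\le\tfrac12\sum_{\tau_u,\tau_v,\zeta}
|P(\tau_u,\tau_v,\zeta)-P(-\tau_u,-\tau_v,\zeta)|\nonumber\\
&\le\Ex\big|\Ex[\tau_u\mid\zeta]\big|+\Ex\big|\Ex[\tau_v\mid\zeta]\big| .
\label{bias}
\end{align}

Now reveal the spins $\tau_z$ of $\zeta$ one at a time. The conditional mean of
$\tau_u$ is a martingale starting at $0$. Its increments have variance
$\cov(\tau_u,\tau_z)^2/\mathrm{var}(\tau_z)$, both terms being conditioned on the
spins revealed earlier. The covariance lies between $0$ and $w(u,z)$, by FKG and
the Ding--Song--Sun inequality. The variance is at least $\cosh^{-2}K$. With
Eq.~\ref{shift},
\begin{equation}
\Ex\big(\Ex[\tau_u\mid\zeta]^2\big)\le\cosh^2K\sum_zw(u,z)^2\le C\eta ,
\end{equation}
and the same bound holds for $\tau_v$. Thus $\mathcal{D}=o(N)$.

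We pass to uniformly chosen sectors by a concentration argument familiar from
planted models~\cite{CO}. Because $-L\ln L\le1/e$, the mean of $|\ln L_s|$ under
$2^{-c}L_s$ is also $o(N)$. For each $\eta>0$, the sectors with
$|\ln L_s|\le\eta N$ therefore carry at least half of this probability. They form
a fraction at least $e^{-\eta N}/2$ of all sectors.

On the other hand, flipping one $s_e$ changes $\ln L_s$ by at most $D$. By
McDiarmid's inequality~\cite{McD}, the fraction of sectors for which $\ln L_s$
differs from its uniform mean by more than $tN$ is at most
$2\exp[-2t^2N^2/(D^2|\cE|)]$. The two bounds are compatible for all $\eta$ only if
that mean is $o(N)$. Eq.~\ref{strict} and Lipschitz continuity extend this to
$\kappa_2=1$. McDiarmid's inequality then gives the first claim in~(iii).

Finally, consider the sectors with $L_s\ge e^{-\eta'N}$ and
$|\av{\Phi}_s-\av{\Phi}|>\eta$. In each of them, the event
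$|\Phi-\av{\Phi}|>\eta/2$ has probability bounded away from zero. By
Eq.~\ref{conc}, their fraction is at most $Ce^{(\eta'-a)N}$. Choosing $\eta'<a$
completes the proof of~(iii).

\section{Breakdown in the balanced sector}
\label{balanced}

Suppose first that $T$ has a cycle with positive probability. For some $q>0$ and
$n$, the network then contains $qN$ link-disjoint cycles $C_i$ of length at most
$n$. Expanding the constraints gives $L_+=\sum_A\av{\sigma_A}$, summed over link
sets with even degree at every node. By GKS,
$L_+\ge\prod_i(1+\av{\sigma_{C_i}})\ge(1+\tanh^nx)^{qN}$.

From now on $T$ is a tree. We prepare the proofs of (ii) and (iv) together by a
flow construction in the manner of Refs.~\cite{Lyons,EKPS}.

\paragraph{Flows.}
Let $\kappa_j>1$, and choose $\gamma>1$ for which the infimum in Eq.~\ref{kappa} is
positive with positive probability. On that event, the max-flow min-cut
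theorem~\cite{LP} gives a nonzero flow from $o$ to infinity that carries at most
$w(o,z)^j\gamma^{-|z|}$ through each node $z$. This bound tends to zero along every
ray, so the flow splits at some node $u$.

Let $e=uv$ be one of the links that carry flow out of $u$. After normalizing and
using Eq.~\ref{shift}, we have two unit flows $\theta$, from $u$ and from $v$ into
their respective sides of $e$, with
\begin{equation}
\theta(z)\le A\,w_z^{\,j}\,\gamma^{-|z|}.
\label{flow}
\end{equation}
Here $|z|$ and $w_z$ are the length and correlation of the path to $z$ from the
endpoint of $e$ on its side.

We fix $A$ and a distance from the root within which such a link exists with
positive probability. Call a link of the finite network \emph{good} if its ball of
radius $R$ coincides with that of such a link. There are at least $qN$ good links,
where $q>0$ does not depend on $R$.

Fix $p<1$ with $p\gamma>1$. Give the links independent uniform labels in $[0,1]$,
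and let $F$ be the set of links with label below $p$. Let $B$ contain each node
independently with probability $\varepsilon$. The device of revealing a small
fraction of the nodes comes from work on block models~\cite{KMS,ACGP}.

For a node $\ell$ with $|\ell|=k$, set $\chi_\ell=\theta(\ell)/(\varepsilon p^kw_\ell)$
if $\ell\in B$ and the path to $\ell$ lies in $F$, and $\chi_\ell=0$ otherwise. If
$z$ is the last common node of the paths to $\ell$ and $\ell'$, then
\begin{equation}
\Ex\chi_\ell=\frac{\theta(\ell)}{w_\ell},\qquad
\Ex\chi_\ell\chi_{\ell'}=\frac{\theta(\ell)\theta(\ell')}{w_\ell w_{\ell'}\,p^{|z|}}
\times\begin{cases}1&\text{if }\ell\ne\ell',\\
\varepsilon^{-1}&\text{if }\ell=\ell'.\end{cases}
\label{chi}
\end{equation}
The flow through each level sums to $1$, so Eq.~\ref{flow} gives, on either side,
\begin{equation}
\sum_{|z|<k}\frac{\theta(z)^2}{p^{|z|}w_z^{\,j}}
+\frac1\varepsilon\sum_{|z|=k}\frac{\theta(z)^2}{p^kw_z^{\,j}}
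\le\frac{A}{1-(p\gamma)^{-1}}+\frac{A}{\varepsilon(p\gamma)^k}\le C
\label{energy}
\end{equation}
once $k$ is large. The essential point is that $C$ does not depend on
$\varepsilon$. We choose $\varepsilon$ first, then $k$, then $R$.

\paragraph{Adding the constraints one at a time.}
Let $j=1$. Take $\sigma$ from the unconstrained model and $\omega$ uniform and
independent. For a link set $U$, define
\begin{equation}
\Lambda(U)=\Big\langle\prod_{z\in B}(1+\omega_z)
\prod_{uv\in U}(1+\sigma_{uv}\omega_u\omega_v)\Big\rangle .
\end{equation}
Then $\Lambda(\emptyset)=1$ and $\Lambda(\cE)\le2^{|B|}L_+$. Adding $e=uv$ to $U$
multiplies $\Lambda$ by
\begin{equation}
1+\av{\sigma_e\omega_u\omega_v}_U\ge1+\av{\omega_u}_U\av{\omega_v}_U\tanh x .
\label{gain}
\end{equation}
The subscript means that the constraints in $U$ and $\omega=1$ on $B$ are imposed,
and the inequality is GKS.

We add the links in the order of their labels. With probability $1-p$, the label
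of $e$ exceeds $p$, and all of $F$ has been added before it. For a good link we
then bound $\av{\omega_u}_U$ from below by GKS. We keep only the interactions in
the ball of radius $R$, and only the constraints along the paths to the set
$B_u=\{\ell\text{ on the side of }u:\chi_\ell>0\}$. On these paths we can identify
$\omega$ with $\tau$. Therefore
\begin{equation}
\av{\omega_u}_U\ge\av{\tau_u\mid\tau=1\text{ on }B_u}\ge\phi(u\leftrightarrow B_u).
\end{equation}

Consider $X=\sum_\ell\chi_\ell\mathbf{1}\{u\leftrightarrow\ell\}$, whose mean tends
to $1$ as $R\to\infty$. If $u$, $\ell$ and $\ell'$ are connected, each is connected
to the branching node $z$ or to one of its neighbours. Wiring $z$ to its neighbours
only increases the probability of these three events and makes them independent.
It amounts to freezing the links at $z$, so Eq.~\ref{freeze} yields
\begin{equation}
\phi(u\leftrightarrow\ell,\,u\leftrightarrow\ell')
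\le Cw_z\,w(z,\ell)\,w(z,\ell')\le Cw_\ell w_{\ell'}/w_z .
\label{three}
\end{equation}
Eq.~\ref{chi} and \ref{energy} now give $\Ex X^2\le C$. Hence
$\Ex\,\phi(u\leftrightarrow B_u)\ge(\Ex X)^2/\Ex X^2$ is bounded below independently
of $\varepsilon$.

The same holds for $v$, and $B_u$ and $B_v$ are independent. Summing the logarithm
of Eq.~\ref{gain} over the links, we find
\begin{equation}
\ln L_+\ge\Ex\ln\Lambda(\cE)-\varepsilon N\ln2\ge(a-\varepsilon\ln2)N
\end{equation}
with $a$ independent of $\varepsilon$. A small $\varepsilon$ proves~(ii).

\section{Breakdown in almost all sectors}
\label{typical}

It suffices to find a local average $\Phi$ and an $\eta>0$ such that only a fraction
$e^{-aN}$ of the sectors contain \emph{any} configuration with
$\Phi>\av{\Phi}-\eta$. In all other sectors, $\av{\Phi}_s\le\av{\Phi}-\eta$. By
Eq.~\ref{conc}, the sum of $2^{-c}L_s$ over these other sectors is exponentially
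small. Markov's inequality then gives~(iv).

If $T$ has cycles, take $\Phi=N^{-1}\sum_i\sigma_{C_i}$, whose mean is at least
$q\tanh^nx$. In a uniformly chosen sector, the $\sigma_{C_i}$ are independent fair
signs, and Hoeffding's inequality applies.

Otherwise we use the flows with $j=2$. For a good link $e=uv$, set
$X_u=\sum_\ell\chi_\ell\sigma_{[u,\ell]}$, summed over the side of $u$, and define
$X_v$ likewise. We average over $F$, $B$ and the unconstrained model on $T$. GKS and
Eq.~\ref{chi} give
\begin{equation}
\Ex[\sigma_eX_uX_v]\ge\tanh x .
\end{equation}

A term of $X_u^2X_v^2$ contains the spins on one path $[\ell,\ell']$ on each side of
$e$. Freezing the links at the two branching nodes and applying Eq.~\ref{freeze}
bounds its correlation by a constant times one factor per side. That factor is
\begin{equation}
w(z,\ell)\,w(z,\ell')\le w_\ell w_{\ell'}/w_z^2 .
\end{equation}
By Eq.~\ref{chi} and \ref{energy}, $\Ex[X_u^2X_v^2]\le C$. Put $t=\tanh(x)/C$ and
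\begin{equation}
f_e(\sigma)=\Ex_{F,B}\big[2t\sigma_eX_uX_v-t^2X_u^2X_v^2\big].
\label{fe}
\end{equation}
This is a local function with mean at least $2b=\tanh^2(x)/C$ on $T$. For large $R$,
its mean in the finite network is at least $b$. Thus
$\Phi=N^{-1}\sum_{e\text{ good}}f_e$ has $\av{\Phi}\ge qb$, and $qb$ does not depend
on $\varepsilon$.

Now let $\sigma$ have an arbitrary distribution $\nu$, and define $s$ as in
Sec.~\ref{almost}. Since $s_{[u,\ell]}\omega_\ell=\sigma_{[u,\ell]}\omega_u$, the
quantity $Y=t\,\omega_u\omega_vX_uX_v$ can be computed from $F\setminus\{e\}$, $B$,
the values of $s$ on $F\setminus\{e\}$ and the values of $\omega$ on $B$. Let $m_e$
be the conditional mean of $s_e$ given these data. Then
\begin{equation}
\Ex m_e^2\ge\Ex[2s_eY-Y^2]=\Ex_\nu f_e .
\end{equation}

A sign with mean $m$ has entropy at most $\ln2-m^2/2$. Revealing $\omega$ on $B$
lowers $\cH(s)$ by at most $\varepsilon N\ln2$. Applying the chain rule in the order
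of the labels, we obtain
\begin{equation}
\mathcal{D}(\nu)\ge\Big(\frac{1-p}2\,\Ex_\nu\Phi-\varepsilon\ln2\Big)N
\qquad\text{for every }\nu .
\label{anynu}
\end{equation}

From each sector that contains a configuration with $\Phi>qb/2$, pick one such
configuration, and let $\nu$ be uniform on those picked. By Eq.~\ref{deficit}, these
sectors form a fraction $e^{-\mathcal{D}(\nu)}$ of the total. For small
$\varepsilon$, Eq.~\ref{anynu} makes this fraction exponentially small. This
completes the proof of the theorem.

\section{Regular networks}
\label{regular}

Let $T$ be the $d$-regular tree. This covers random regular graphs and all regular
graphs of diverging girth. At a node on a path, let $t$ be the sum of the two path
spins. Summing over the other $d-2$ links and their branches gives the weight
\begin{equation}
\Psi(t)=\sum_{\sigma_1,\ldots,\sigma_{d-2}}
\exp\Big[y\sum_{i<i'}\sigma_i\sigma_{i'}+(x+h+yt)\sum_i\sigma_i\Big].
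\end{equation}
The cavity field $h$, which one branch exerts on a link, is the smallest nonnegative
solution of
\begin{equation}
e^{2h}=\frac{e^{x+h+y}\Psi(2)+e^{-x-h-y}\Psi(0)}
{e^{x+h-y}\Psi(0)+e^{-x-h+y}\Psi(-2)} .
\label{cavity}
\end{equation}
The path is therefore an Ising chain with the couplings
\begin{equation}
\tilde x=x+\frac12\ln\frac{\Psi(2)}{\Psi(-2)},\qquad
\tilde y=y+\frac14\ln\frac{\Psi(2)\Psi(-2)}{\Psi(0)^2}.
\end{equation}

Its transfer matrix is
$\mathbf{P}(\sigma,\sigma')=e^{\tilde y\sigma\sigma'+\tilde x(\sigma+\sigma')/2}$, and
each end carries the vector $\mathbf{r}(\sigma)=e^{(h+x/2)\sigma}$.
Eq.~\ref{cavity} says that $\mathbf{r}$ is the leading eigenvector of $\mathbf{P}$.
With $\boldsymbol{\Sigma}=\mathrm{diag}(1,-1)$, a path of length $k$ has
\begin{equation}
w=\frac{\mathbf{r}^{\top}\boldsymbol{\Sigma}(\mathbf{P}\boldsymbol{\Sigma})^{k-1}\mathbf{r}}
{\lambda_1^{k-1}\,\mathbf{r}^{\top}\mathbf{r}} .
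\end{equation}
The eigenvalues of $\mathbf{P}\boldsymbol{\Sigma}$ are $-\lambda_4>0$ and
$-\lambda_3\le0$, given by Eq.~\ref{eig} at $(\tilde x,\tilde y)$. The first has the
larger modulus. Its coefficient is positive, because $w>0$ for all $k$. Hence $w$ lies
between two constant multiples of $\rho^k$, where $\rho=|\lambda_4|/\lambda_1$. The
unweighted branching number is $d-1$, so
\begin{equation}
\kappa_j=(d-1)\rho^{\,j},\qquad
\rho=\frac{\sinh\tilde x+\sqrt{\cosh^2\tilde x-e^{-4\tilde y}}}
{\cosh\tilde x+\sqrt{\sinh^2\tilde x+e^{-4\tilde y}}} .
\label{rho}
\end{equation}

For $d=2$ we have $\tilde x=x$, $\tilde y=y$ and $\kappa_1=\rho<1$, which recovers the
equivalence on the ring. For $y=0$ we have $\rho=\tanh x$, which recovers the Curie and
Kesten--Stigum points. If $\kappa_1<1$ and the girth is $n$, Eq.~\ref{tv} shows that
local averages differ between sectors by $O(\kappa_1^{n/2})$.

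\section{Zero magnetic field}
\label{zero}

On the ring, $H=0$ corresponds to the synchronous voter model~\cite{Gastner}. Let $T$
be regular with $d\ge3$, and let $x=0$ and $y>0$. Denote by $g(y)$ the correlation of
two spins in a complete graph of $d$ spins with coupling $y$. We show that all claims
of the theorem about $L_s$ remain true with
\begin{equation}
\kappa_1\text{ replaced by }(d-1)\sqrt g,\qquad
\kappa_2\text{ replaced by }(d-1)g .
\label{zerothr}
\end{equation}

Eq.~\ref{cavity} can be written as $h=\Gamma(x+h)$ with
$\Gamma(\varphi)=\frac12\int_{\varphi-y}^{\varphi+y}M_{d-1}(t)\,dt$. Here $M_{d-1}(t)$
is the total magnetization of a complete graph of $d-1$ spins in a field $t$. Its
derivative is even, analytic and, by GHS, decreasing in $|t|$. Thus $\Gamma$ is bounded
and strictly concave for $\varphi\ge0$, with $\Gamma'(0)=(d-1)g$. As $x\downarrow0$, the
field $h$ tends to a limit $h_0(y)$ that is continuous in $y$ and positive exactly when
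$(d-1)g>1$.

If $h_0=0$, then $\tilde x\to0$ and $\tanh\tilde y\to g$, so Eq.~\ref{rho} gives
$\kappa_j\to(d-1)g^{j/2}$. The claims (i) and (iii) follow by Lipschitz continuity,
letting first $x\downarrow0$ and then, in the borderline cases, $y$ increase to its
threshold.

For (ii) we repeat Sec.~\ref{balanced} at $x=0$, with even $k$,
$\theta(z)=(d-1)^{-|z|}$ and $w_z=g^{|z|/2}$. The random-cluster bonds now form
independent complete graphs, one around each node. Counting those on the paths gives
$\phi(u\leftrightarrow\ell)=g^{k/2}$ and
$\phi(u\leftrightarrow\ell,u\leftrightarrow\ell')\le g^{k-(|z|+1)/2}$, which replaces
Eq.~\ref{three}. To replace Eq.~\ref{gain}, fix a second link $f=vv'$ and start the
second flow at $v'$. Whenever $f\in F$,
\begin{equation}
\av{\sigma_e\omega_u\omega_v}_U=\av{\sigma_e\sigma_f\omega_u\omega_{v'}}_U
\ge\av{\omega_u}_U\av{\omega_{v'}}_U\tanh y .
\end{equation}
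The rest of the argument is unchanged.

For (iv), let $(d-1)g>1$ and use the plus state on $T$. It is the limit as
$x\downarrow0$ and also the limit of balls with frozen positive boundary, since by GKS
both limits are decreasing and can be exchanged. Its mean spin $\tanh2h_0$ is positive
and replaces $\tanh x$ in Eq.~\ref{shift}, Eq.~\ref{freeze} and Sec.~\ref{typical}. Its
$\kappa_2$ exceeds $1$, as we see by applying Eq.~\ref{strict} with $ty$ at the
threshold and letting $x\downarrow0$. We take depths $k$ and $k+1$ on the two sides of
$e$, which makes $f_e$ even in $\sigma$. It remains to show that even local averages
concentrate exponentially at their plus-state values.

For a ball with any boundary condition, let $D_A\ge0$ be the amount by which the mean
of $\sigma_A$ falls short of its value $\av{\sigma_A}^+$ with positive boundary.
Lebowitz's inequality~\cite{Leb} implies
\begin{equation}
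\av{\sigma_{A'}}^+D_{A\triangle A'}\le D_A+D_{A'} .
\end{equation}
Adjacent pairs $A'$ have $\av{\sigma_{A'}}^+\ge\tanh y$ and generate all even sets. For
an even local function $f$ and large $C$, the conditional mean of
$f+C\sum\sigma_e\sigma_{e'}$, summed over nearby adjacent pairs, is therefore largest for
the positive boundary. This property replaces monotonicity in the proof of
Eq.~\ref{conc}, with $\sum_{e\sim e'}\sigma_e\sigma_{e'}$ in the role of $M$.

The lower tail of that sum is again exponentially small. Indeed, $N^{-1}\ln Z$ at $x=0$
converges to the $x\downarrow0$ limit of its values in a field. The $y$-derivative of
this limit is the plus-state value of the sum per node, which is continuous because
$h_0$ is. Chernoff's bound applies, and Eq.~\ref{zerothr} is established.

\section{Discussion}
\label{discussion}

Eq.~\ref{rho} connects networks to the ring. The ratio $|\lambda_4|/\lambda_1$ that
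slows down convergence in Ref.~\cite{Gastner} measures how far a parity constraint is
felt along a path. On a network, this decay competes with the growing number of paths.
In the balanced sector their contributions have equal signs, which leads to
$(d-1)\rho$. In a typical sector the signs are random, which leads to $(d-1)\rho^2$. For
$d=3$ the thresholds are $\tanh x=1/2$ and $1/\sqrt2$ when $J=0$. When $H=0$, we have
$g=(e^{4y}-1)/(e^{4y}+3)$, and they are $e^{4y}=7/3$ and $5$. On square, honeycomb or
cubic lattices, (ii) and (iv) apply at every temperature when $H\ne0$ and $J\ge0$.

This comparison of decay and growth can fail for $J<0$. Take any $12$-regular network
with $x=0$ and $y<0$. Then $(d-1)|g|<1$ at all temperatures, because the squared sum of
the $d$ spins in the complete graph has mean $d+d(d-1)g>0$. The ground states have six
positive spins at each node. They exist, since signs can alternate along an Euler tour.

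By Shearer's entropy inequality, at most $[\binom{12}{6}^{1/2}+o(1)]^N$ configurations
violate this rule at $\delta N$ nodes or fewer, where $o(1)\to0$ as $\delta\to0$. But
$\binom{12}{6}^{1/2}<31$, and there are more than $32^N$ sectors. For small $\delta$, all
but an exponentially small fraction of the sectors contain no such configuration and
have $L_s\le2^{6N}e^{2y\delta N}$. This is exponentially small at low temperature, so
equivalence breaks down although $(d-1)|g|<1$.

Our results do not locate the thresholds for $J<0$, or for $H=0$ on irregular networks.
Exactly at $\kappa_1=1$, the statement about all sectors concerns only the free energy.
Nor do we classify every individual sector. Local information cannot do so: the
all-negative sector at $J=0$ is the antiferromagnet, whose free energy differs between
random and bipartite regular graphs~\cite{MR}.

\section{Conclusion}

We have extended the even and odd Ising chains to networks with a prescribed parity on
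every cycle. For ferromagnetic interactions in a nonzero field, the balanced signed
graphs have the unconstrained free energy, up to the entropy of the constraints, if and
only if $\kappa_1\le1$. In that case every other sector does too. Almost all sectors
have the unconstrained limit if and only if $\kappa_2\le1$. On regular networks both
conditions are explicit and extend to zero field. The counterexample for $J<0$ shows
that frustrated link interactions need a different criterion, and finding it is a
natural next problem.

\end{document}
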